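\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}

\title[Uniform estimates on analytic polyhedra]{Uniform estimates for $\bar\partial$ on analytic polyhedra\\ without general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cauchy--Riemann equation, sup-norm estimates, Weil polyhedra, convex polytopes}

\begin{document}

\begin{abstract}
Henkin and Sergeev--Henkin solved the $\db$-equation with uniform estimates on analytic polyhedra whose faces are in general position. We show that general position can be dropped: it is enough that each group of defining functions has constant rank along the edge it cuts out. The faces may be tangent, and any number of them may meet. In particular, uniform estimates hold in all degrees on every convex polytope in $\CC^n$ and on every linear section of a polydisc. An example in $\CC^2$ shows that the rank condition cannot be omitted.
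\end{abstract}

\maketitle

\section{Introduction}

Uniform estimates for the equation $\db u=g$ were first proved by Grauert--Lieb \cite{GL} and Henkin \cite{Hen70}, on strictly pseudoconvex domains. We say that an open set \emph{has uniform estimates} if, for every $q\geq1$, each bounded $\db$-closed $(0,q)$-form $g$ on it equals $\db u$ for a form $u$ with $\|u\|_\infty\leq C\|g\|_\infty$. Pseudoconvexity alone does not suffice \cite{Sib,Ber}. This paper concerns the other classical family of pseudoconvex domains, which we define as follows.

\begin{defn}\label{defn:polyhedron}
Let $0<\kappa<1$. An open set $D\subset\CC$ is \emph{$\kappa$-admissible} if every disc of radius $r\leq1$ centered at a point of $\CC\setminus D$ contains an open disc of radius $\kappa r$ disjoint from $D$.

Let $X$ be a Stein manifold of dimension $n$ with a Hermitian metric, let $f=(f_1,\dots,f_m):X\to\CC^m$ be holomorphic, and let $D_1,\dots,D_m$ be $\kappa$-admissible. Suppose that $K=f^{-1}(\overline D_1\times\dots\times\overline D_m)$ is compact. Then
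\[
\Omega=f^{-1}(D_1\times\dots\times D_m)
\]
is an \emph{analytic polyhedron}. For $J\subset[m]=\{1,\dots,m\}$ we write $f_J=(f_j)_{j\in J}$, and we call
\[
E_J=\{z\in X\mid f_j(z)\in\partial D_j\text{ for all }j\in J\}
\]
an \emph{edge}. The sets $E_{\{j\}}$ are the \emph{faces}.
\end{defn}

Convex open sets are $\frac12$-admissible, and bounded Lipschitz domains are $\kappa$-admissible for some $\kappa$. In the classical setting of Weil, each $D_j$ is the unit disc.

Henkin \cite{Hen71} and Sergeev--Henkin \cite{SH} proved uniform estimates for polyhedra in \emph{general position}. This means that the faces are smooth real hypersurfaces meeting transversally, and that each differential $df_J$ has maximal rank on $E_J\cap K$. General position excludes many elementary domains, among them every convex polytope that is not simple. How far it can be weakened was taken up in \cite{SH}, and we ask:

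\begin{ques}\label{ques:main}
Does an analytic polyhedron have uniform estimates when its faces are not in general position?
\end{ques}

Not always; see Example~\ref{eg:fail}. However, we show that a failure of transversality is never by itself an obstruction. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Omega$ be an analytic polyhedron. Suppose that for every $J\subset[m]$ the rank of $df_J$ is constant near each point of $E_J\cap K$. Then $\Omega$ has uniform estimates, and in each degree the solution is given by a bounded linear operator.
\end{thm}

No assumption is made on how the faces meet as real hypersurfaces, and $\partial\Omega$ need not be Lipschitz. The data are only assumed to be bounded and measurable. When the $f_j$ are linear, the rank condition holds automatically, and we also control the constant.

\begin{cor}\label{cor:linear}
Let $\ell_1,\dots,\ell_m$ be linear forms on $\CC^n$. There is a constant $C$, depending only on these forms, with the following property. If $D_1,\dots,D_m\subset\CC$ are convex open sets and $\Omega=\{z\mid \ell_j(z)\in D_j\text{ for all }j\}$ is bounded, then $\Omega$ has uniform estimates with constant $C\diam\Omega$.

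In particular, every convex polytope in $\CC^n$ and every linear section of a polydisc has uniform estimates.
\end{cor}

Thus the constant for a polytope depends only on its diameter and on the list of complex hyperplanes through the origin parallel to its facets.

\medskip
The proof is an induction on the number of faces, and it involves no integration over the boundary. We cut $g$ into pieces that become smaller toward the deepest edge $E_{[m]}$. Each piece stays away from at least one face, so it extends by zero across that face and can be handled by induction. The difficulty is to sum the resulting solutions. The rank condition lets us make them small, and rational weights make them decay.

\subsection*{Related works}
The closest earlier results are those of Henkin \cite{Hen71}, Sergeev \cite{Ser}, Sergeev--Henkin \cite{SH}, and Frumin \cite{Fru}. Relaxing maximal rank to constant rank is an idea that goes back to this literature. To our knowledge, it has always been combined with smooth faces that meet transversally in the real sense, as is also assumed in Petrosyan's approximation theorem \cite{Pet}. Sergeev and Henkin allow strictly convex factors $D_j$ of higher dimension, which we do not treat. For intersections of strictly pseudoconvex domains, see Range--Siu \cite{RS} in the transversal case and Peters \cite{Peters} in the nontransversal one.

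When $f$ is the identity, $\Omega$ is a product of planar domains. For the polydisc and bounded data, uniform estimates were asked for by Kerzman \cite{Ker}, and were obtained through the work of Dong--Pan--Zhang \cite{DPZ}, Yuan \cite{Yuan}, and Li \cite{Li}; see also \cite{LLL}. Those proofs operate in one variable at a time, which requires the product structure. We do not use them.

Among convex domains, uniform estimates are known in finite type \cite{DFF} and for some domains of infinite type \cite{FLZ}; see \cite[\S6.4]{BFGK} for related problems. Corollary~\ref{cor:linear} settles the piecewise linear case. Without convexity, even finite type does not suffice \cite{Du}.

Our tools are classical: Oka's lemma, Whitney partitions of unity, the \v Cech--Dolbeault double complex, and holomorphic weight factors in the spirit of Berndtsson--Andersson \cite{BA}.

\subsection*{Organization}
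Section~\ref{sec:prelim} collects facts about solution operators and the structure of $f$ near an edge. Section~\ref{sec:edge} carries out the inductive step. In Section~\ref{sec:induction} we apply that step twice, first locally and then globally, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:linear}. Section~\ref{sec:examples} contains examples and questions.

\section{Solution operators and product charts}\label{sec:prelim}

A \emph{form} is a $(0,q)$-form with bounded measurable coefficients, and $\|\cdot\|$ is the essential supremum. The operator $\db$ acts in the sense of distributions, and \emph{closed} means $\db$-closed. For open sets $G'\subset G$ we write
\[
c(G,G')\leq\lambda
\]
if for every $q\geq1$ there is a linear map taking each closed form $g$ of degree $q$ on $G$ to a form $u$ on $G'$ with $\db u=g$ and $\|u\|\leq\lambda\|g\|$.

Until Section~\ref{sec:global}, the map $f$ is any holomorphic map from a Hermitian manifold to $\CC^m$. The sets $D_j$ are $\kappa$-admissible, and $\Omega=f^{-1}(\prod D_j)$ need not be relatively compact. We give $\CC^m$ the maximum norm, with open balls $\Delta(b,\rho)$. We write $D^s=\{y\in\CC\mid\dist(y,D)<s\}$ and set
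\begin{align*}
\Omega_J&=\{f_j\in D_j\text{ for }j\in J\},\\
\Omega(I,s)&=\{f_j\in D_j^s\text{ for }j\in I,\ f_j\in D_j\text{ for }j\notin I\},\\
T(b,\rho)&=f^{-1}(\Delta(b,\rho)),\\
\delta(y)&=\max_j\,\dist(y_j,\CC\setminus D_j)\qquad(y\in\CC^m).
\end{align*}
Thus $\Omega(I,s)$ is obtained from $\Omega$ by moving the faces in $I$ outward. The function $\delta\circ f$ is positive on $\Omega$, and is small only where $f$ is close to $\prod\partial D_j$.

A form is \emph{basic} at $z$ if it lies in the exterior algebra generated by $d\bar f_1(z),\dots,d\bar f_m(z)$. We write $g^\perp$ for the pointwise component of $g$ orthogonal to this algebra. Functions are basic, and so is $\db(\chi\circ f)$ for every smooth $\chi$.

\subsection{Products and outward faces}
The first lemma is a K\"unneth formula with bounds. Consider a product $L\times G$ with the product metric, where $G\subset\CC^k$ is open and has coordinates $\zeta$. In this subsection, for a form on such a product, $g^\perp$ is the sum of the terms of $g$ that contain a differential from $L$.

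\begin{lem}\label{lem:product}
Let $L$ be a Stein manifold and let $L'\Subset L$ be open. There is a constant $C$, independent of $G$, such that the following hold for closed forms $g$ of degree $q\geq1$ on $L\times G$.
\begin{enumerate}[label=(\alph*)]
\item On $L'\times G$ we have $g=\db v+g'$, where $v$ and $g'$ depend linearly on $g$, the form $g'$ is closed and involves only the $d\bar\zeta_i$, and
\[
\|v\|\leq C\|g^\perp\|,\qquad\|g'\|\leq C\|g\|.
\]
If each term of $g$ has at least $e$ factors $d\bar\zeta_i$, then so does each term of $v$.
\item If $c(G,G')\leq\lambda$, then $g=\db u$ on $L'\times G'$, where $u$ depends linearly on $g$ and
\[
\|u\|\leq C(\lambda\|g\|+\|g^\perp\|),\qquad\|u^\perp\|\leq C\|g^\perp\|.
\]
\end{enumerate}
In particular, taking $G$ to be a point gives $c(L,L')\leq C$.
\end{lem}

\begin{proof}
Choose a smooth strictly pseudoconvex open set $L''$ with $L'\Subset L''\Subset L$. Let $\mathsf N$ be its $\db$-Neumann operator. Put $S=\db^*\mathsf N$ in positive degrees and $S=0$ on functions. Let $P$ be the Bergman projection on functions and $0$ in positive degrees. These operators are bounded on $L^2(L'')$, and
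\[
\varphi=\db S\varphi+S\db\varphi+P\varphi
\]
whenever $\varphi$ and $\db\varphi$ are in $L^2(L'')$ \cite{FK}. By interior elliptic estimates, $S$ and $P$ are bounded from $L^\infty(L'')$ to $L^\infty(L')$.

Write $g=\sum_\nu\varphi_\nu\wedge d\bar\zeta_\nu$, where $\nu$ runs over increasing multi-indices and the $\varphi_\nu$ are forms on $L$ depending on $\zeta$. Put $v=\sum S\varphi_\nu\wedge d\bar\zeta_\nu$ and $g'=\sum P\varphi_\nu\,d\bar\zeta_\nu$. The bounds and the last claim of (a) are immediate.

If $g$ is smooth in $\zeta$, then closedness shows that each $\varphi_\nu$ is in the domain of $\db$ on $L''$. Since $S$ anticommutes and $P$ commutes with $\db_\zeta$, we obtain $g=\db v+S\db g+g'=\db v+g'$. The general case follows by mollifying in $\zeta$. This proves (a).

For (b), note that $g'$ is a bounded holomorphic map from $L'$ to the Banach space of closed forms on $G$. Compose this map with the solution operator for $(G,G')$, and add $v$.
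\end{proof}

Next we show that a face which is allowed to move costs only a power of the distance moved. The argument is Oka's; compare \cite[\S2.7]{Hor}.

\begin{lem}\label{lem:oka}
Let $W_0\subset\dots\subset W_{2^m}=W$ be open sets, and let $J=[m]\setminus I$. Suppose that for some $A\geq1$ and $\lambda>0$ we have $|df|\leq A$ on $W$, $\diam f(W)\leq A\lambda$, and
\[
c(\Omega_J\cap W_{i+1},\Omega_J\cap W_i)\leq A\lambda\quad\text{for all }i.
\]
Then there is $C=C(A,m)$ such that, for $0<s\leq\lambda$,
\[
c\big(\Omega(I,2s)\cap W,\ \Omega(I,s)\cap W_0\big)\leq C\lambda(\lambda/s)^C.
\]
\end{lem}

\begin{proof}
We first impose a single condition. Let $G_0\subset G_1\subset G_2\subset W$ satisfy $c(G_2,G_1)\leq\mu$ and $c(G_1,G_0)\leq\mu$, where $\mu\geq\lambda$. Let $0<s'<s''$ with $s''-s'\geq2^{-m}s$. We claim that
\begin{equation}\label{eq:oka}
c\big(G_2\cap\{f_j\in D_j^{s''}\},\ G_0\cap\{f_j\in D_j^{s'}\}\big)\leq C\mu(\mu/s)^2.
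\end{equation}
Choose a smooth $\chi:\CC\to[0,1]$ with support in $D_j^{s''}$, equal to $1$ on $D_j^{(s'+s'')/2}$, and with $|d\chi|\leq C/s$. Let $g$ be a closed form on the first set in \eqref{eq:oka}. Let $y$ range over the points of $D_j^{s'}$ at distance less than $\lambda$ from $f_j(W)$. The form
\[
\frac{\db(\chi\circ f_j)\wedge g}{y-f_j},
\]
extended by zero, is closed on $G_2$ and has norm at most $Cs^{-2}\|g\|$. Write it as $\db v_y$ on $G_1$ using the given operator. Then
\[
F_y=(\chi\circ f_j)\,g-(y-f_j)v_y
\]
is closed on $G_1$, with $\|F_y\|\leq C(\mu/s)^2\|g\|$. Write $F_y=\db u_y$ on $G_0$ using the other operator.

The operators are linear, so $y\mapsto u_y$ is a bounded holomorphic map into $L^\infty$. Expanding it locally in power series in $y$, we may define $u(z)=u_{f_j(z)}(z)$, and we find $\db u(z)=F_{f_j(z)}(z)=g(z)$. Moreover $\|u\|\leq\sup_y\|u_y\|$. This proves \eqref{eq:oka}.

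Now put $s_i=(1+2^{-m}i)s$, and for $I'\subset I$ put
\[
G_i^{I'}=\Omega_J\cap W_i\cap\{f_j\in D_j^{s_i}\text{ for }j\in I'\}.
\]
By \eqref{eq:oka} and induction on $k=|I'|$, we have $c(G^{I'}_{i+2^k},G^{I'}_i)\leq\mu_k$, where $\mu_0=A\lambda$ and $\mu_{k+1}=C\mu_k(\mu_k/s)^2$. Taking $I'=I$ and $i=0$ finishes the proof.
\end{proof}

\subsection{The structure near the deepest edge}
In this subsection $X$ is a Stein manifold, and $f:X\to\CC^m$ satisfies the following condition.
\begin{equation}\label{eq:rank}
\text{For every $J$, the rank of $df_J$ is constant near each point of $E_J$.}\tag{R}
\end{equation}
For an open set $V\Subset X$, let $\Sigma(V)$ be the compact set $f(\overline V)\cap\prod\partial D_j$. By compactness,
\begin{equation}\label{eq:close}
\dist(f(z),\Sigma(V))\to0\quad\text{as }\delta(f(z))\to0\text{ with }z\in\Omega\cap V.
\end{equation}
If $\Sigma(V)$ is empty, this means that $\delta\circ f$ is bounded away from zero on $\Omega\cap V$.

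A \emph{product chart over $b$} is an open subset of $X$ together with a biholomorphism onto $L\times B$, where $L$ is Stein and $B\subset\CC^k$ is a polydisc centered at $0$. We require that
\begin{itemize}
\item the metric of $X$ is uniformly equivalent to the product metric,
\item $f=h(\zeta)$ depends only on the second factor, and
\item $h$ is bi-Lipschitz, $h(0)=b$, and every $dh_J$ has constant rank.
\end{itemize}
In such a chart the basic forms are those involving only the $d\bar\zeta_i$. Our two definitions of $g^\perp$ then have comparable norms, since each measures the distance from $g$ to the basic forms.

\begin{lem}\label{lem:charts}
Let $V\Subset V'\Subset X$ be open, with $V'$ Stein, and let $b\in\Sigma(V)$. There are finitely many disjoint product charts $L\times B\subset V'$ over $b$, open sets $L'\Subset L$, and $\eta>0$ such that the sets $L'\times B$ cover $V\cap T(b,\eta)$. The polydiscs $B$ can be taken arbitrarily small.
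\end{lem}

\begin{proof}
The fiber $Y=f^{-1}(b)$ lies in every edge, so every $df_J$ has locally constant rank near $Y$. In particular $Y$ is a closed submanifold of $X$. By the theorem of Docquier--Grauert \cite{DG}, a neighborhood of $Y$ admits a holomorphic retraction $\varrho$ onto $Y$.

Choose a Stein open set $V''$ with $V\Subset V''\Subset V'$. Only finitely many components $L$ of $Y\cap V''$ meet $\overline V$. By the constant rank theorem, the image of $df$ is a fixed subspace of $\CC^m$ along the component of $Y$ containing $L$. Choose $J$ such that the projection to $\CC^J$ is an isomorphism on this subspace.

The map $(\varrho,f_J-b_J)$ is locally biholomorphic and injective along $\overline L$. It therefore maps a neighborhood of $\overline L$ biholomorphically onto a neighborhood of $\overline L\times\{0\}$ in $Y\times\CC^J$. For small $B$ this gives a chart $L\times B$ on which $\ker df=\ker df_J$. As $L$ is connected, $f=h(\zeta)$ there, and $h$ has the required properties.

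The charts are disjoint because their images under $\varrho$ are. Let $L'\Subset L$ be a neighborhood of the compact set $L\cap\overline V$. The sets $L'\times B$ cover $Y\cap\overline V$, so by compactness they cover $V\cap T(b,\eta)$ for small $\eta$.
\end{proof}

\begin{lem}\label{lem:basic}
Let $V\Subset X$. There are $\eta,C>0$ with the following property. For each closed form $g$ of degree $q\geq1$ on $\Omega$ there is a form $v$ on $\Omega\cap V$, depending linearly on $g$, such that $\|v\|+\|\db v\|\leq C\|g\|$ and $g-\db v$ is basic wherever $\delta\circ f<\eta$.
\end{lem}

\begin{proof}
Let $F^e$ be the $e$-th power of the ideal generated pointwise by the $d\bar f_j$. A form of degree $q$ is basic exactly when it lies in $F^q$. We prove the lemma, for all $V$, with ``in $F^e$'' in place of ``basic,'' by induction on $e\leq q$. The case $e=0$ is trivial.

Let $e<q$, and choose a Stein open set $V'$ with $V\Subset V'\Subset X$. By induction we may replace $g$ by a closed form on $\Omega\cap V'$ that lies in $F^e$ where $\delta\circ f<\eta$. For each $b\in\Sigma(V)$, take charts as in Lemma~\ref{lem:charts}, so small that $\delta\circ f<\eta$ on them. In each chart $\Omega$ is a product $L\times G$.

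By Lemma~\ref{lem:product}(a), we can cover $\Sigma(V)$ by finitely many polydiscs $\Delta_a$ such that
\[
g=\db v_a+g'_a\quad\text{on }\Omega\cap V\cap f^{-1}(\Delta_a),
\]
with $g'_a$ basic and $v_a\in F^e$. Choose smooth functions with compact support in the $\Delta_a$ whose sum is $1$ near $\Sigma(V)$, and let $\chi_a$ be their pullbacks by $f$. Then
\[
g-\db\sum_a\chi_av_a=\Big(1-\sum_a\chi_a\Big)g+\sum_a\chi_ag'_a-\sum_a\db\chi_a\wedge v_a.
\]
The right side has norm at most $C\|g\|$. By \eqref{eq:close}, it lies in $F^{e+1}$ wherever $\delta\circ f$ is small enough.
\end{proof}

\section{Cutting a form near the deepest edge}\label{sec:edge}

This section proves the inductive step. Its hypotheses (A) and (B) concern only sets on which at least one face is allowed to move.

\begin{thm}\label{thm:step}
Let $U_0\subset\dots\subset U_{2n}=U$ be open subsets of a Hermitian manifold of dimension $n$. Let $0<t\leq1$ and $C_0\geq2$. Suppose that $|df|\leq C_0$ on $U$, that $\diam f(U)\leq C_0t$, and that the following hold for all nonempty $I\subset[m]$, all $i<2n$, and all $0<s\leq t$.
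\begin{enumerate}[label=(\Alph*)]
\item $c\big(\Omega(I,2s)\cap U_{i+1},\ \Omega(I,s)\cap U_i\big)\leq C_0t(t/s)^{C_0}$.
\item Let $s\leq\rho\leq t/C_0$, and let $b\in f(\Omega\cap U)$ satisfy $\delta(b)\leq\rho$. Then each closed form $g$ of positive degree on $\Omega(I,2s)\cap U_{i+1}\cap T(b,C_0\rho)$ equals $\db u$ on $\Omega(I,s)\cap U_i\cap T(b,\rho)$, where $u$ depends linearly on $g$ and
\[
\|u\|\leq C_0\big(\rho(\rho/s)^{C_0}\|g\|+t\|g^\perp\|\big),\qquad\|u^\perp\|\leq C_0t\|g^\perp\|.
\]
\end{enumerate}
Let $g$ be a closed form of degree $q\geq1$ on $\Omega\cap U$ that is basic wherever $\delta\circ f<t/C_0$. Then $g=\db u$ on $\Omega\cap U_0$, where $u$ depends linearly on $g$ and $\|u\|\leq Ct\|g\|$. The constant $C$ depends only on $n,m,\kappa,C_0$.
\end{thm}

Divide lengths, the map $f$, and the sets $D_j$ by $t$. This preserves $\kappa$-admissibility, so we may assume $t=1$. We also assume $\|g\|\leq1$. Throughout the section, constants depend only on $n,m,\kappa,C_0$, and no choice depends on $g$.

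In Section~\ref{sec:whitney} we decompose $g$ and reduce the theorem to an estimate for each piece. We prove that estimate in Section~\ref{sec:piece}.

\subsection{A Whitney decomposition}\label{sec:whitney}
The function $r(y)=\frac1{100}\min\{1,\delta(y)\}$ is $\frac1{100}$-Lipschitz, and it is positive on $f(\Omega\cap U)$. Choose a maximal family of points $b_\alpha\in f(\Omega\cap U)$ for which the polydiscs $\Delta(b_\alpha,r_\alpha/4)$ are disjoint, where $r_\alpha=r(b_\alpha)$. Let $Q_\alpha$ be the closure of $\Delta(b_\alpha,2r_\alpha)$. The Lipschitz bound and a comparison of volumes give the usual properties:
\begin{itemize}
\item the polydiscs $\Delta(b_\alpha,r_\alpha)$ cover $f(\Omega\cap U)$;
\item each $Q_\alpha$ meets at most $C$ of the $Q_{\alpha'}$, and for these $r_{\alpha'}\leq2r_\alpha$;
\item for $R\geq r$, a polydisc of radius $R$ contains at most $C(R/r)^{2m}$ points $b_\alpha$ with $r/2<r_\alpha\leq r$.
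\end{itemize}
Pulling back a partition of unity by $f$, we obtain smooth functions $\chi_\alpha\geq0$ on $\Omega\cap U$ with sum $1$. Each $\chi_\alpha$ vanishes outside $f^{-1}(Q_\alpha)$, and $\db\chi_\alpha$ is basic with $\|\db\chi_\alpha\|\leq C/r_\alpha$.

For each $\alpha$, choose an index $j(\alpha)$ attaining the maximum in the definition of $\delta(b_\alpha)$. Then
\begin{equation}\label{eq:away}
y_{j(\alpha)}\in D_{j(\alpha)}\quad\text{for all }y\in Q_\alpha.
\end{equation}

A \emph{$p$-simplex} is a tuple $\sigma=(\alpha_0,\dots,\alpha_p)$, with repetitions allowed, such that $Q_\sigma=\bigcap_iQ_{\alpha_i}$ is nonempty. We attach to it
\[
b_\sigma=b_{\alpha_0},\qquad r_\sigma=\max_ir_{\alpha_i},\qquad s_\sigma=4^{p-n}\kappa r_\sigma,\qquad I_\sigma=\{j(\alpha_0),\dots,j(\alpha_p)\},
\]
and the form of degree $p+q$
\[
\varphi_\sigma=\chi_{\alpha_0}\,\db\chi_{\alpha_1}\wedge\dots\wedge\db\chi_{\alpha_p}\wedge g,\qquad\|\varphi_\sigma\|\leq Cr_\sigma^{-p}.
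\]
This form vanishes outside the closed set $f^{-1}(Q_\sigma)$. By \eqref{eq:away}, that set meets $\Omega(I_\sigma,s)$ only inside $\Omega$. We may therefore extend $\varphi_\sigma$ by zero to $\Omega(I_\sigma,s)\cap U$ for any $s>0$, and this extension commutes with $\db$.

For a family $u=(u_\tau)$ indexed by $(p+1)$-simplices, define its boundary by
\[
(\beta u)_{\alpha_0\dots\alpha_p}=\sum_{i=0}^{p+1}(-1)^i\sum_\alpha u_{\alpha_0\dots\alpha_{i-1}\,\alpha\,\alpha_i\dots\alpha_p}.
\]
Tuples that are not simplices are omitted, so there are at most $C$ terms. We have $\beta\beta=0$. Since $\sum\chi_\alpha=1$ and $\sum\db\chi_\alpha=0$, we also have
\begin{equation}\label{eq:zigzag}
\db\varphi_\sigma=(\beta\varphi)_\sigma.
\end{equation}
If $\tau$ occurs in $(\beta u)_\sigma$, then
\begin{equation}\label{eq:compare}
I_\sigma\subset I_\tau,\qquad r_\sigma\leq r_\tau\leq2r_\sigma,\qquad4s_\sigma\leq s_\tau,\qquad|b_\tau-b_\sigma|\leq8r_\sigma.
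\end{equation}
In particular $\Omega(I_\sigma,4s_\sigma)\subset\Omega(I_\tau,s_\tau)$.

We now fix the exponents. Put $\gamma=1/(2n)$, and choose $\varepsilon>0$ with
\begin{equation}\label{eq:eps}
n\varepsilon(C_0+1)\leq\gamma,\qquad2mn\varepsilon\leq\tfrac14.
\end{equation}
Put $N_0=2m+1$. Given $N_p$, choose an integer $M_p$ and define $N_{p+1}$ so that
\begin{equation}\label{eq:N}
\varepsilon M_p\geq N_p+C_0+n+1,\qquad N_{p+1}=N_p+C_0+\varepsilon mM_p.
\end{equation}
The next proposition is the heart of the argument. In it, $u_\tau=0$ for simplices $\tau$ of dimension greater than $n-q$.

\begin{prop}\label{prop:piece}
For each $p$-simplex $\sigma$ with $0\leq p\leq n-q$, there is a form $u_\sigma$ on $\Omega(I_\sigma,s_\sigma)\cap U_{2p}$, depending linearly on $g$, such that
\[
\db u_\sigma=\varphi_\sigma-(\beta u)_\sigma
\]
and such that, with $r=r_\sigma$,
\begin{enumerate}[label=(\roman*)]
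\item $\|u_\sigma\|\leq Cr^{1-p-(n-p)\gamma}$,
\item $|u_\sigma|\leq Cr^{N_p}$ outside $T(b_\sigma,r^{1-(n-p)\varepsilon})$, and
\item $\|u_\sigma^\perp\|\leq Cr^{N_p}$.
\end{enumerate}
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Put $u=\sum_\alpha u_\alpha$ on $\Omega\cap U_0$. Fix a point $z$ and a dyadic number $r\leq1$, and consider the indices with $r/2<r_\alpha\leq r$. There are at most $Cr^{-2m}$ of them, and at most $Cr^{-2mn\varepsilon}$ of them satisfy $z\in T(b_\alpha,r_\alpha^{1-n\varepsilon})$. By (i), (ii), and \eqref{eq:eps}, they contribute at most
\[
Cr^{-2mn\varepsilon}r^{1/2}+Cr^{-2m}r^{N_0}\leq Cr^{1/4}
\]
to $\sum|u_\alpha(z)|$. Hence the series converges uniformly and $\|u\|\leq C$.

On a compact subset of $\Omega\cap U_0$, the function $\delta\circ f$ is bounded away from zero. There (ii) applies to all but finitely many $1$-simplices, so $\sum|u_{\alpha\alpha'}|$ converges uniformly on that subset. We may thus rearrange terms to obtain
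\[
\db u=\sum_\alpha\chi_\alpha g-\sum_{\alpha,\alpha'}(u_{\alpha'\alpha}-u_{\alpha\alpha'})=g.\qedhere
\]
\end{proof}

\subsection{Solving for a single piece}\label{sec:piece}

\begin{proof}[Proof of Proposition~\ref{prop:piece}]
We use descending induction on $p$. Note that $p\leq n-1$. Fix $\sigma$ and drop the subscripts from $b_\sigma,r_\sigma,s_\sigma,I_\sigma$. By \eqref{eq:compare}, the form
\[
F=\varphi_\sigma-(\beta u)_\sigma
\]
is defined on $\Omega(I,4s)\cap U_{2p+2}$. It is closed. For $p=n-q$ this holds because it has degree $n$. For $p<n-q$ it follows from \eqref{eq:zigzag}, the induction hypothesis, and $\beta\beta=0$.

Put
\[
A=r^{-p-(n-p-1)\gamma},\qquad\rho_0=100\,r^{1-(n-p-1)\varepsilon},\qquad\rho=r^{1-(n-p)\varepsilon}.
\]
Then $1\leq A\leq r^{-n}$ and $\rho/\rho_0=r^{-\varepsilon}/100$. The induction hypothesis and \eqref{eq:compare} give $\|F\|\leq CA$.

Choose a constant $0<r_0<1/100$ so small that $r<r_0$ implies $2\rho_0\leq\rho\leq1/C_0$. If $r\geq r_0$, we solve $\db u_\sigma=F$ by (A), and (i)--(iii) hold with a suitable constant.

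From now on assume $r<r_0$. Then $\delta(b)\leq100r\leq\rho_0$. On $Q_\sigma$ we have $\delta\leq102r<1/C_0$, so $\varphi_\sigma$ is basic. Using the induction hypothesis and \eqref{eq:compare} again, we find
\begin{equation}\label{eq:data}
\|F\|\leq CA,\qquad|F|\leq Cr^{N_{p+1}}\text{ outside }T(b,\rho_0),\qquad\|F^\perp\|\leq Cr^{N_{p+1}}.
\end{equation}

\smallskip
\emph{The weight.} For each $j$, some point of $\CC\setminus D_j$ lies within $\rho_0$ of the coordinate $b_j$. By admissibility there is $a_j$ with $|a_j-b_j|\leq2\rho_0$ and $\dist(a_j,D_j)\geq\kappa\rho_0$. Since $4s\leq\kappa r\leq\kappa\rho_0/2$, the quantities $|f_j-a_j|$ and $\rho_0+|f_j-b_j|$ are comparable on $\Omega(I,4s)$. Therefore
\[
w=\prod_{j=1}^m\Big(\frac{\rho_0}{f_j-a_j}\Big)^{M_p}
\]
is holomorphic and nowhere zero there, and
\begin{equation}\label{eq:weight}
C^{-1}\Big(1+\frac{|f-b|}{\rho_0}\Big)^{-mM_p}\leq|w|\leq C\Big(1+\frac{|f-b|}{\rho_0}\Big)^{-M_p}.
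\end{equation}

\smallskip
\emph{The main term.} We have $|1/w|\leq C$ on $T(b,\rho_0)$ and $|1/w|\leq Cr^{-\varepsilon mM_p}$ on $T(b,C_0\rho)$. By \eqref{eq:N} and \eqref{eq:data}, the closed form $F/w$ satisfies
\[
\|F/w\|\leq CA,\qquad\|(F/w)^\perp\|\leq Cr^{N_p}
\]
on $\Omega(I,4s)\cap U_{2p+2}\cap T(b,C_0\rho)$. Apply (B) with $2s$ in place of $s$. We obtain $v$ on $\Omega(I,2s)\cap U_{2p+1}\cap T(b,\rho)$ with $\db v=F/w$. By \eqref{eq:eps}, $\rho(\rho/s)^{C_0}\leq Cr^{1-n\varepsilon(C_0+1)}\leq Cr^{1-\gamma}$. Hence
\begin{equation}\label{eq:v}
\|v\|\leq Cr^{1-\gamma}A,\qquad\|v^\perp\|\leq Cr^{N_p}.
\end{equation}

\smallskip
\emph{The error term.} Take a smooth cutoff function with compact support in $\Delta(b,\rho)$, equal to $1$ on $\Delta(b,\rho/2)$, and with gradient at most $C/\rho$. Let $\psi$ be its pullback by $f$. The form $\psi wv$ extends by zero to $\Omega(I,2s)\cap U_{2p+1}$. On that set
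\[
F'=F-\db(\psi wv)=(1-\psi)F-w\,\db\psi\wedge v
\]
is closed. Both terms on the right vanish on $T(b,\rho/2)$. Outside this tube, $|F|\leq Cr^{N_{p+1}}$ by \eqref{eq:data}, and $|w|\leq Cr^{\varepsilon M_p}$ by \eqref{eq:weight}. Thus \eqref{eq:v} and \eqref{eq:N} give
\[
\|F'\|\leq Cr^{N_{p+1}}+Cr^{\varepsilon M_p-n-1}\leq Cr^{N_p+C_0}.
\]
By (A), we have $F'=\db v'$ on $\Omega(I,s)\cap U_{2p}$ with $\|v'\|\leq Cr^{N_p}$.

\smallskip
Finally, put $u_\sigma=\psi wv+v'$, so that $\db u_\sigma=F$. Since $w$ is bounded, (i) and (iii) follow from \eqref{eq:v}. Since $\psi$ vanishes outside $T(b,\rho)$, (ii) holds as well.
\end{proof}

\section{Induction on the number of faces}\label{sec:induction}

We first prove a local estimate that is uniform over small scales. It supplies hypothesis (B) for the global argument in Section~\ref{sec:global}.

\subsection{The local estimate}
Let $B(x,t)\subset\CC^n$ denote the polydisc with center $x$ and radius $t$.

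\begin{thm}\label{thm:local}
Let $f$ be holomorphic near $0\in\CC^n$, and suppose that every $df_J$ has constant rank. There are $\Lambda\geq1$ and $\eta>0$, depending only on $f$ and $\kappa$, such that
\[
c\big(\Omega\cap B(x,\Lambda t),\ \Omega\cap B(x,t)\big)\leq\Lambda t\qquad\text{for }|x|<\eta,\ 0<t<\eta.
\]
\end{thm}

Before the proof we note a consequence of Lemma~\ref{lem:oka}. Suppose that the theorem holds for the maps $f_J$ with $J\neq[m]$, with a common $\Lambda$. Take $W_i=B(x,\Lambda^i\lambda)$ in the lemma, and put $\Lambda_1=\Lambda^{2^m}$. For nonempty $I$, small $|x|$ and $\lambda$, and $0<s\leq\lambda$, we get
\begin{equation}\label{eq:localroom}
c\big(\Omega(I,2s)\cap B(x,\Lambda_1\lambda),\ \Omega(I,s)\cap B(x,\lambda)\big)\leq C\lambda(\lambda/s)^C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We use induction on $m$, for all $n$ at once. If $m=0$ or $f$ is constant, the claim follows by rescaling the last assertion of Lemma~\ref{lem:product}.

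Suppose next that $f$ is an immersion. Then $f$ is bi-Lipschitz near $0$ and every form is basic. By induction, \eqref{eq:localroom} holds. We apply Theorem~\ref{thm:step} to
\[
U_i=B(x,(2\Lambda_1)^it).
\]
Hypothesis (A) is a case of \eqref{eq:localroom}. For (B), we may assume that $U_i\cap T(b,\rho)$ contains a point $x'$. Since $f$ is bi-Lipschitz, there is a constant $C_1\geq1$ such that $U_i\cap T(b,\rho)\subset B(x',C_1\rho)$. If $C_0$ is large enough and $\rho\leq t/C_0$, then also
\[
B(x',\Lambda_1C_1\rho)\subset U_{i+1}\cap T(b,C_0\rho).
\]
So (B) follows from \eqref{eq:localroom} with center $x'$ and $\lambda=C_1\rho$. The constant $C_0$ depends only on $f$ and $\kappa$, and Theorem~\ref{thm:step} gives the claim.

In general, the claim is invariant under biholomorphic changes of coordinates at $0$, up to a change of $\Lambda$ and $\eta$. By the constant rank theorem we may assume that $\CC^n=\CC^{n-k}\times\CC^k$ and that $f=h(\zeta)$, where $h$ is an immersion of the second factor. Every $dh_J$ has constant rank, so the claim holds for $h$ by the previous case. Lemma~\ref{lem:product}(b), rescaled by $t$ and applied to concentric polydiscs of radii $t$ and $2t$ in $\CC^{n-k}$, gives the claim for $f$.
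\end{proof}

It follows that \eqref{eq:localroom} holds for every $f$ as in Theorem~\ref{thm:local}.

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Let $\Lambda$ and $\eta$ be given by Theorem~\ref{thm:local} for $f=(\ell_1,\dots,\ell_m)$ and $\kappa=\frac12$. Translating or dilating $\Omega$ replaces the $D_j$ by other convex sets, and a dilation multiplies the constant in the estimate by the dilation factor. We may therefore assume that $0\in\Omega$ and $\diam\Omega=\eta/4$. Now take $x=0$ and $t=\eta/2$.

A polytope is the case in which the $D_j$ are half-planes. A linear section of a polydisc is the case in which they are discs.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:global}
The sets $\Omega_J$ are usually not relatively compact, so the induction requires the following stronger statement.

\begin{thm}\label{thm:global}
Let $X$ be a Stein manifold and let $f:X\to\CC^m$ satisfy \eqref{eq:rank}. For every open $V\Subset X$ there is a constant $C$ with $c(\Omega,\Omega\cap V)\leq C$.
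\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:global}]
Let $Z$ be the set of points $z$ for which there is a $J$ such that $z\in E_J$ and the rank of $df_J$ is not constant near $z$. This set is closed, and by hypothesis it is disjoint from $K$. Choose a Stein open set $W\Subset X$ containing $K$. For small $s>0$, the Stein open set $W\cap f^{-1}(\prod D_j^s)$ contains $K$ and, by compactness, misses $Z$. Apply Theorem~\ref{thm:global} to this manifold, with $V\supset K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We use induction on $m$. The case $m=0$ is the last assertion of Lemma~\ref{lem:product}. For $m\geq1$, choose sublevel sets
\[
V\Subset U_0\Subset\dots\Subset U_{2n}=U\Subset X
\]
of a smooth strictly plurisubharmonic exhaustion. We verify the hypotheses of Theorem~\ref{thm:step} with $t=1$. Note that they persist when $C_0$ is increased.

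\smallskip
For (A), insert further sublevel sets $U_i=W_0\Subset\dots\Subset W_{2^m}=U_{i+1}$. These are Stein. For $J=[m]\setminus I$, the map $f_J$ satisfies \eqref{eq:rank} and has fewer than $m$ components. By induction, Lemma~\ref{lem:oka} applies with $\lambda=1$, and it gives (A).

\smallskip
For (B), fix $i$. For each $b^0\in\Sigma(U_i)$, take charts $L\times B$ and a radius $\eta(b^0)$ from Lemma~\ref{lem:charts}, applied to $U_i\Subset U_{i+1}$. The map $h$ of each chart satisfies the hypothesis of Theorem~\ref{thm:local}, and hence satisfies \eqref{eq:localroom}. Shrink $\eta(b^0)$ so that each $x'\in B$ with $|h(x')-b^0|<\eta(b^0)$ lies in $\frac12B$ and is an allowed center in \eqref{eq:localroom}. Finitely many of the polydiscs $\Delta(b^0,\eta(b^0)/2)$ cover $\Sigma(U_i)$. We use only the corresponding charts.

Let $b$ and $\rho$ be as in (B), with $U_i\cap T(b,\rho)$ nonempty. Then $b$ is within $\rho$ of both $f(\overline{U_i})$ and $\prod\partial D_j$. If $\rho$ is smaller than a suitable constant, compactness shows that $\Delta(b,\rho)$ lies in one of the chosen polydiscs $\Delta(b^0,\eta(b^0))$. So $U_i\cap T(b,\rho)$ is covered by the disjoint sets $L'\times B$ over $b^0$, and we may treat each chart separately.

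In a given chart, the set $\{\zeta\in B\mid|h(\zeta)-b|<\rho\}$ is either empty or contained in $B(x',C_1\rho)$ for one of its points $x'$, where $C_1\geq1$ is a constant. For large $C_0$ and $\rho\leq1/C_0$, we have $B(x',\Lambda_1C_1\rho)\subset B$ and
\[
L\times B(x',\Lambda_1C_1\rho)\subset U_{i+1}\cap T(b,C_0\rho).
\]
In the chart, $\Omega(I,s)$ is the product of $L$ with the corresponding set for $h$. Apply \eqref{eq:localroom} to $h$ with $\lambda=C_1\rho$, and then apply Lemma~\ref{lem:product}(b). This gives (B).

\smallskip
Now let $g$ be a closed form on $\Omega$. Lemma~\ref{lem:basic}, applied to $U$, gives $v$ and $\eta>0$ such that $g-\db v$ is basic wherever $\delta\circ f<\eta$. Increase $C_0$ so that $1/C_0\leq\eta$. By Theorem~\ref{thm:step}, $g-\db v=\db u$ on $\Omega\cap U_0$. The solution $u+v$ depends linearly on $g$ and has norm at most $C\|g\|$.
\end{proof}

\section{Examples and questions}\label{sec:examples}

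We list some polyhedra covered by Theorem~\ref{thm:main}, and then show that its rank condition cannot be omitted.

\subsection{Polyhedra out of general position}

\begin{eg}
Let $n\geq2$. At each vertex of the cross-polytope
\[
\Big\{z\in\CC^n\ \Big|\ \sum_j(|\re z_j|+|\operatorname{Im}z_j|)<1\Big\},
\]
there are $2^{2n-1}>2n$ facets, so they cannot meet transversally. Corollary~\ref{cor:linear} applies. It also applies to
\[
\{(z_1,z_2)\in\CC^2\mid|z_1+i^kz_2|<1\text{ for }k=0,1,2,3\},
\]
whose four faces all contain the circle $\{|z_1|=1,\ z_2=0\}$.
\end{eg}

\begin{eg}
Let the $f_j$ be linear forms on $\CC^n$, or Laurent monomials on $(\CC^*)^n$. Every $df_J$ then has constant rank. Hence Theorem~\ref{thm:main} applies to all admissible sets $D_j$ for which $K$ is compact. Taking annuli for some of the $D_j$ produces polyhedra with cusps.
\end{eg}

\subsection{A non-example}
The obstruction below comes from Serre duality on the smooth fibers near a conical singular fiber. Related obstructions on cones themselves are studied in \cite{Rup}.

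\begin{eg}\label{eg:fail}
Let $h=z_1^4+z_2^4$, and consider
\[
\Omega=\{z\in\CC^2\mid|z_1|<1,\ |z_2|<1,\ |h-1|<1\}.
\]
The rank of $dh$ drops at the origin, which lies on the third face. We claim that some bounded closed $(0,1)$-form on $\Omega$ is not $\db$ of a bounded function.

The curve $Y=\{h=1\}$ is smooth. It carries the nowhere zero holomorphic form $\omega=dz_1/z_2^3=-dz_2/z_1^3$, which satisfies $|\omega|=O(|z|^{-3})$. Near a point of $Y$, take coordinates $(h,\zeta)$. Choose a smooth form $\varphi=\theta_1(h)\theta_2(\zeta)\,d\bar\zeta$ with compact support in this chart, such that $\theta_1=1$ near $1$ and $\int_Y\varphi\wedge\omega\neq0$.

The $(0,2)$-form $\db\varphi/(h-1)$ is smooth with compact support. By the Bochner--Martinelli--Koppelman formula it equals $\db v$ for a bounded smooth form $v$ on $\CC^2$. Then
\[
g=\frac{2\big(\varphi-(h-1)v\big)}{h+1}
\]
is closed and bounded on the cone $\{\re h>0\}$, and it restricts to $\varphi$ on $Y$.

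For $R>1$, let $g_R$ be $R^{-1}$ times the pullback of $g$ by $z\mapsto Rz$. These forms are uniformly bounded on $\Omega\subset\{\re h>0\}$. If the claim were false, the open mapping theorem would give uniformly bounded functions $u_R$ on $\Omega$ with $\db u_R=g_R$. They are smooth, since $g_R$ is.

The function $u(z)=Ru_R(z/R)$ is defined on $Y\cap\{|z|<R\}$, where it satisfies $\db u=\varphi$ and $|u|\leq CR$. Let $\theta$ be a cutoff function supported in $\{|z|<R\}$, equal to $1$ on $\{|z|<R/2\}$, with $|d\theta|\leq C/R$. The area of $Y\cap\{|z|<R\}$ is $O(R^2)$. For large $R$, Stokes' theorem gives
\[
\Big|\int_Y\varphi\wedge\omega\Big|=\Big|\int_Yu\,\db\theta\wedge\omega\Big|\leq CR\cdot R^{-1}\cdot R^{-3}\cdot R^2=\frac CR.
\]
Letting $R\to\infty$ yields a contradiction.
\end{eg}

\subsection{Further directions}
Example~\ref{eg:fail} shows that some hypothesis is needed, but we do not claim that constant rank is necessary.

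\begin{ques}
Which singularities of the maps $f_J$ along the edges are compatible with uniform estimates?
\end{ques}

Our proof of Corollary~\ref{cor:linear} gives no control on the constant when independent forms $\ell_j$ approach a dependent configuration.

\begin{ques}
Can the constant in Corollary~\ref{cor:linear} be chosen to depend only on $n$ and $m$?
\end{ques}

\end{document}
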